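# A short proof of the Liebenau–Wormald formula for bipartite graphs and digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebenau and Wormald found the asymptotic number of bipartite graphs, and of loopless digraphs, with a given near-regular degree sequence at intermediate densities. We give a short elementary proof of their theorem, including its error term. Resampling two columns of a random 0–1 matrix isolates the correction to the binomial main term, so only first-order estimates are needed. The proof also removes the assumption of small density and allows much more unbalanced parts. The only outside tools are the Chernoff bound and Jensen's inequality.

## 1. Introduction

We count $\ell\times n$ matrices with entries in $\{0,1\}$. In the *bipartite case* put $\delta=0$. In the *digraph case* put $\delta=1$, assume $\ell=n$, and call the diagonal cells *forbidden*: they must contain $0$.

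Let $N(\mathbf s,\mathbf t)$ be the number of such matrices with row sums $\mathbf s=(s_1,\dots,s_\ell)$ and column sums $\mathbf t=(t_1,\dots,t_n)$. Both are integer vectors with total $m$. Put

$$
M=\ell(n-\delta)=n(\ell-\delta),\qquad \mu=\frac mM,\qquad s=\frac m\ell,\qquad t=\frac mn,
$$

$$
\sigma_S^2=\frac1\ell\sum_a(s_a-s)^2,\qquad \sigma_T^2=\frac1n\sum_v(t_v-t)^2,\qquad \sigma_{ST}=\frac1n\sum_a(s_a-s)(t_a-t).
$$

The last quantity is used only for digraphs. Throughout, terms multiplied by $\delta$ are absent when $\delta=0$. Define

$$
B(\mathbf s,\mathbf t)=\binom Mm^{-1}\prod_a\binom{n-\delta}{s_a}\prod_v\binom{\ell-\delta}{t_v},
$$

$$
h(\mathbf s,\mathbf t)=-\frac12\Big(1-\frac{\sigma_S^2}{s(1-\mu)}\Big)\Big(1-\frac{\sigma_T^2}{t(1-\mu)}\Big)-\frac{\delta\,\sigma_{ST}}{s(1-\mu)}.
$$

Here is the main theorem of Liebenau and Wormald [11, Theorem 1.1]. We have multiplied their probabilities by $\binom Mm$ to obtain counts.

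**Theorem A.** *There is a constant $\mu_0>0$ with the following property. Fix $1/2<\varphi<3/5$. Let $n\to\infty$ with*

$$
\frac m{\ell n}<\mu_0,\qquad (\ell+n)^{5-5\varphi}=o(\ell n\,m^{3-5\varphi}),\qquad \ell\log^Kn+n\log^K\ell=o(m)\ \text{ for every fixed }K>0.
$$

*Then in both cases, uniformly over all $(\mathbf s,\mathbf t)$ with $|s_a-s|\le s^\varphi$ and $|t_v-t|\le t^\varphi$ for all $a,v$,*

$$
N=Be^{h}\left(1+O\Big(\frac{\log^2\ell}{\sqrt\ell}+\frac{\log^2n}{\sqrt n}+\min(s,t)^{5\varphi-5}\frac{m^2}{\ell n}\Big)\right).
$$

### Previous work

Sparse bipartite graphs were counted using switchings by McKay [13] and by Greenhill, McKay and Wang [8]. Sparse digraphs are treated by Greenhill, Hasheminezhad, Iliffe and McKay [6]. Dense cases were settled using complex integrals by Canfield and McKay [2], by Canfield, Greenhill and McKay [1], and by Greenhill and McKay [7]. Isaev and McKay [9] have extended the analytic method to lower densities for subgraphs of host graphs that are not close to bipartite.

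Theorem A fills the gap between the sparse and dense ranges. The only proof of it that I know is the original one. That proof uses coupled recursions for edge probabilities, two-edge path probabilities and ratios of counts, together with a contraction property imported from [12]. An approximate fixed point is guessed and then verified by third-order expansions in many variables. The proof also needs an existence theorem for matrices with given sums, and concentration of $\sigma_S^2$, $\sigma_T^2$ and $\sigma_{ST}$.

### What is new

The main contribution is a proof that uses none of those ingredients. It gives the following stronger statement.

**Theorem B.** *Let $\ell n\to\infty$, and let $m$ and $\alpha,\beta>0$ vary so that*

$$
\mu\le\frac12,\qquad \varepsilon:=\alpha+\beta\to0,\qquad \frac{\min(\alpha^2s,\ \beta^2t)}{\log(\ell n)}\to\infty. \tag{1}
$$

*Call $\mathbf s$ admissible if $|s_a-s|\le\alpha s$ for all $a$, and $\mathbf t$ admissible if $|t_v-t|\le\beta t$ for all $v$. Then in both cases, uniformly over admissible $\mathbf s$ and $\mathbf t$,*

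$$
N=B\exp\big(h+O(\xi)\big),\qquad\text{where }\ \xi=\varepsilon\,\alpha^2\beta^2st .
$$

For example, take $\alpha^2s=\beta^2t$ just above $\log(\ell n)$ in order of magnitude. Then $\xi\to0$ whenever $\min(s,t)/\log^5(\ell n)\to\infty$, with no further condition on $\ell/n$. Densities above $1/2$ reduce to Theorem B by complementing all non-forbidden cells, which preserves $N$, $B$ and $h$. We do not reprove the separate results of [11] on sparse sequences and edge probabilities.

**Proof that Theorem B implies Theorem A.** Take $\mu_0=1/3$, $\alpha=s^{\varphi-1}$ and $\beta=t^{\varphi-1}$. Let $d=\min(s,t)$ and $D=\max(s,t)$. The second hypothesis of Theorem A says that

$$
\zeta:=d^{5\varphi-5}\,m^2/(\ell n)=D\,d^{5\varphi-4}\to0 .
$$

By the third hypothesis, $D$ exceeds every fixed power of $\log(\ell n)$. So does $d$, since eventually $d^{4-5\varphi}\ge D$. Hence (1) holds. Finally $\xi\le2\zeta$, so $e^{O(\xi)}=1+O(\zeta)$. ∎

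### Method and credit

We keep $\mathbf t$ fixed, estimate the change in $N$ when one unit moves between two row sums, and multiply the resulting ratios. Comparing neighbouring degree sequences in this way is the strategy of Liebenau and Wormald [11, 12]. We compute the ratio and the normalising constant differently.

Resampling two lines of a matrix is the heat-bath or "Curveball" step of [15, 16]; see also [4, 5]. Lemma 1 is a switching argument in the style of [13]. Lemma 2 is a perturbed form of the hypergeometric identity of Stein's method [14]. Concentration of codegrees, as in Lemma 3, was proved for regular digraphs by Cook [3]. No result of these papers is used below.

## 2. Notation

Assume (1), with $\ell n$ large. We use without comment that

$$
\alpha^2s\ge1,\qquad \beta^2t\ge1,\qquad n\ge2s,\qquad \ell\ge2t,\qquad \ell s=nt .
$$

Put

$$
\lambda=s(1-\mu),\qquad \theta=\frac{\sigma_T^2}{t^2(1-\mu)^2}-\frac1{t(1-\mu)} .
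$$

Then $s/2\le\lambda\le s$, and $\theta=O(\beta^2)$ for admissible $\mathbf t$. The definition of $h$ becomes

$$
h=\sum_a\Big[\frac{\theta}{2n}\big(\lambda-(s_a-s)^2\big)-\delta\,\frac{(s_a-s)(t_a-t)}{n\lambda}\Big]. \tag{2}
$$

The letter $\nu$ denotes any *negligible* quantity, meaning one that is uniformly $O((\ell n)^{-K})$ for every fixed $K$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. All our random variables are bounded by a fixed power of $\ell n$, and all our other error bounds exceed a fixed negative power of $\ell n$. So estimates that hold w.o.p. may be used inside expectations, and $\nu$ is absorbed by any other error term.

In Sections 2–4, $\mathbf s$ and $\mathbf t$ are admissible, $N(\mathbf s,\mathbf t)>0$, and $X$ is a uniformly random matrix with these sums.

**Two rows.** Fix distinct rows $a,b$. A column is *free* if it has no forbidden cell in these rows. There are $n'=n-2\delta$ free columns. Let $V_{ij}$ be the set of free columns $v$ with $(X_{av},X_{bv})=(i,j)$, and put

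$$
\tau=(x,y,c,z)=\big(|V_{10}|,|V_{01}|,|V_{11}|,|V_{00}|\big),\qquad \tau^+=(x+1,\,y+1,\,c-1,\,z-1).
$$

The quantities

$$
p=x+c=s_a-\delta X_{ab},\qquad q=y+c=s_b-\delta X_{ba}
$$

are unchanged by $\tau\mapsto\tau^+$, and both equal $s+O(\alpha s)$.

**Two columns.** For distinct columns $v,w$, call a row *open* if its cells in these columns are not forbidden and contain different entries. Let $k_{vw}$ be the number of open rows whose $1$ is in column $v$. This is the transposed version of $x$. Writing $k=k_{vw}$ and $k'=k_{wv}$, we have

$$
k-k'=t_v-t_w+O(1)=O(\beta t). \tag{3}
$$

Let $\mathcal F_{vw}$ reveal the set of open rows, and all entries of $X$ except those of the open rows in columns $v,w$. The column sums then determine $k$ and $k'$. Since $X$ is uniform, we have the following *resampling property*.

> Given $\mathcal F_{vw}$, the open rows whose $1$ is in column $v$ form a uniformly random $k$-subset of the $k+k'$ open rows.

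## 3. Two rows of the random matrix

The hypotheses are symmetric under transposition. In Lemmas 1 and 3, the statement about columns therefore follows from the statement about rows and a union bound.

**Lemma 1.** *W.o.p., $x,y\ge s/11$, and $k_{vw}\ge t/11$ for all $v\ne w$.*

*Proof.* A *switch* chooses $v\in V_{11}$, $w\in V_{00}$ and one of the $k_{wv}$ open rows $r$ with $X_{rw}=1$. It flips the four entries in rows $b,r$ and columns $v,w$. This preserves all row and column sums and turns $\tau$ into $\tau^+$.

Suppose $x+y\le s/4$. We bound the number of switches from below. At most $s/4+2$ columns lie outside $V_{11}\cup V_{00}$, and $n\ge2s$. So every row has at least $s/2$ ones and at least $s/2$ zeros in $V_{11}\cup V_{00}$. For row $a$, this says that $c,z\ge s/2$.

Fix any row $r$. Classify the columns of $V_{11}\cup V_{00}$ by the set they belong to and by their entry in row $r$. The class sizes form a $2\times2$ array with all line sums at least $s/2$. No two entries below $s/4$ share a line, so one of the two diagonals has both entries at least $s/4$. Thus $X_{rv}\ne X_{rw}$ for at least $s^2/16$ pairs $(v,w)\in V_{11}\times V_{00}$.

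By (3), columns $v,w$ differ in $2k_{wv}+O(\beta t)$ rows. Summing over $r$, we find that the number of switches is

$$
\sum_{v\in V_{11},\,w\in V_{00}}k_{wv}\ \ge\ \frac{\ell s^2}{32}-O(\beta t\cdot sn)\ \ge\ \frac{\ell s^2}{40}.
$$

Conversely, a matrix with $x+y\le s/4$ is produced by at most $xy\ell\le\ell s^2/64$ switches. Therefore

$$
\Pr(x+y=j)\le\tfrac58\Pr(x+y=j+2)\qquad\text{whenever } j+2\le s/4 .
$$

It follows that $\Pr(x+y\le s/5)\le e^{-\Omega(s)}$, which is negligible. Since $x-y=p-q=o(s)$, the lemma follows. ∎

The next identity is the key step. Define

$$
\theta_{vw}=\frac{(k-k')^2-k-k'}{2kk'},\qquad Z=\sum_{v\in V_{10},\ w\in V_{01}}\theta_{vw},
$$

with $\theta_{vw}=0$ if $kk'=0$. By (3) and Lemma 1,

$$
Z=O(\beta^2xy)\quad\text{w.o.p.} \tag{4}
$$

**Lemma 2.** *For every function $f$ bounded in absolute value by a fixed power of $\ell n$,*

$$
\mathbb E\big[cz\,f(\tau^+)\big]=\mathbb E\big[(xy+Z)\,f(\tau)\big]+\nu .
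$$

*Here $cz\,f(\tau^+)$ is read as $0$ when $cz=0$.*

*Proof.* Call an unordered pair of free columns *parallel* if one lies in $V_{11}$ and the other in $V_{00}$. Call it *crossed* if one lies in $V_{10}$ and the other in $V_{01}$. There are $cz$ parallel pairs and $xy$ crossed pairs.

Fix a pair $\{v,w\}$ of free columns and condition on $\mathcal F_{vw}$. Unless both $a$ and $b$ are open, the pair is neither parallel nor crossed. If both are open, then by the resampling property it is parallel or crossed with probabilities proportional to

$$
k(k-1)+k'(k'-1)\qquad\text{and}\qquad 2kk' .
$$

The ratio of these numbers is $1+\theta_{vw}$ when $kk'>0$, which holds w.o.p. Moreover, $\tau^+$ in the parallel case and $\tau$ in the crossed case are the same quadruple, determined by $\mathcal F_{vw}$. Hence

$$
\mathbb E\big[\mathbf 1_{\text{parallel}}\,f(\tau^+)\big]=\mathbb E\big[\mathbf 1_{\text{crossed}}\,(1+\theta_{vw})f(\tau)\big]+\nu .
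$$

Now sum over the pairs. ∎

**Lemma 3.** *W.o.p., $x,y=(1+O(\varepsilon))\lambda$, and $k_{vw}=(1+O(\varepsilon))\,t(1-\mu)$ for all $v\ne w$.*

*Proof.* Fix one of the at most four possible values of $(p,q)$. Then $x$ determines $\tau$. Let $\pi_j$ be the probability that this value of $(p,q)$ occurs and $x=j$. Lemma 2 with $f$ an indicator, together with (4), gives

$$
(p-j)(n'-q-j)\,\pi_j=(1+O(\varepsilon^2))\,(j+1)(j+1+q-p)\,\pi_{j+1}+\nu .
$$

Write $j=\lambda+u$. Up to additive errors $O(\varepsilon s)$, the four linear factors are, in order,

$$
\mu s-u,\qquad \frac{\lambda^2}{\mu s}-u,\qquad \lambda+u,\qquad \lambda+u .
$$

Let $C$ be a sufficiently large constant.

* Suppose $u\le-C\varepsilon s$ and $\pi_j>0$. The first two factors have product at least $\lambda^2$, and the last two lie in $(0,(1-\varepsilon)\lambda]$. So $\pi_j\le(1-\varepsilon)\pi_{j+1}+\nu$.
* Suppose $u\ge C\varepsilon s$ and $\pi_{j+1}>0$. The first two factors are positive with product at most $\lambda^2$, and the last two are at least $(1+\varepsilon)\lambda$. So $\pi_{j+1}\le(1-\varepsilon)\pi_j+\nu$.

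Each conclusion is trivial if its left side is zero. Iterating gives $\pi_j\le(1-\varepsilon)^{\lfloor\varepsilon s\rfloor}+\nu$ whenever $|u|\ge(C+1)\varepsilon s$, and this is negligible by (1). Finally, $y=x+O(\alpha s)$. ∎

**Lemma 4.**

(a) $\mathbb EZ=\lambda^2\big(\theta+O(\varepsilon\beta^2)\big)$.

(b) *If $\delta=1$ and $v\ne a$, then $n\,\mathbb EX_{av}=s_a+t_v-t+O(\varepsilon\beta s)$.*

*Proof.* For any two columns, Lemma 1 and (3) give $k,k'\ge t/11$ and $k/k'=1+O(\beta)$ w.o.p. In that case, by the resampling property, each of the $2^i$ outcomes in $i\le2$ given open rows has conditional probability $(1+O(\beta))2^{-i}$. This yields an approximate symmetry:

> (∗) Suppose an event depends on at most two rows, and these rows have no forbidden cell in columns $v,w$. Interchanging the roles of $v$ and $w$ multiplies its probability by $1+O(\beta)$, up to a negligible additive term.

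(a) Any ordered pair of distinct free columns can be carried to any other by at most two interchanges. By (∗), the probabilities $\Pr(v\in V_{10},\,w\in V_{01})$ therefore agree with their average to the same accuracy. By Lemma 3,

$$
\Pr(v\in V_{10},\,w\in V_{01})=(1+O(\beta))\frac{\mathbb E[xy]}{n'(n'-1)}+\nu=(1+O(\varepsilon))\frac{\lambda^2}{n^2}.
$$

By Lemma 3 and (3), w.o.p.

$$
\theta_{vw}=\frac{(t_v-t_w)^2}{2t^2(1-\mu)^2}-\frac1{t(1-\mu)}+O(\varepsilon\beta^2).
$$

The main term here is deterministic and $O(\beta^2)$. Its average over all $n^2$ ordered pairs is exactly $\theta$, and all but $O(n)$ of those pairs consist of distinct free columns. Multiplying the two estimates and summing gives (a).

(b) Here $s=t$. Let $v,w\ne a$ be distinct. Applying (∗) to row $a$ in the same way gives

$$
\Pr(X_{av}\ne X_{aw})=(1+O(\beta))\frac{2s_a(n-1-s_a)}{(n-1)(n-2)}+\nu=(1+O(\varepsilon))\frac{2\lambda}n .
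$$

By the resampling property, (3) and Lemma 3,

$$
\mathbb E[X_{av}-X_{aw}]=\mathbb E\Big[\mathbf 1_{\{X_{av}\ne X_{aw}\}}\frac{k-k'}{k+k'}\Big]=\frac{t_v-t_w+O(\varepsilon\beta s)}n .
$$

The resulting estimate is trivial for $w=v$. Average it over all $w\ne a$. The average of $X_{aw}$ is $(s_a+O(1))/n$, and that of $t_w$ is $t+O(1)$. This proves (b). ∎

## 4. Moving one unit between two rows

From now on $\mathbf t$ is fixed and omitted from the notation. Put

$$
\eta=\varepsilon\alpha\beta^2s/n .
$$

**Proposition 5.** *Let $\mathbf s'$ be obtained from $\mathbf s$ by decreasing $s_a$ by one and increasing $s_b$ by one. If both are admissible and $N(\mathbf s)>0$, then $N(\mathbf s')>0$ and*

$$
\frac{N(\mathbf s')}{N(\mathbf s)}=\frac{B(\mathbf s')}{B(\mathbf s)}\exp\big(h(\mathbf s')-h(\mathbf s)+O(\eta)\big).
$$

*Proof.* In a column of $V_{10}$, move the $1$ from row $a$ to row $b$. The result has row sums $\mathbf s'$ and has $|V_{01}|=y+1$. Each matrix with row sums $\mathbf s'$ arises from exactly $|V_{01}|$ such moves. So $N(\mathbf s)\,\mathbb E[x/(y+1)]$ counts the matrices with row sums $\mathbf s'$ and $V_{01}\ne\emptyset$. Lemma 1 for $\mathbf s$ shows that this count is positive. Lemma 1 for $\mathbf s'$ then gives

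$$
\frac{N(\mathbf s')}{N(\mathbf s)}=\mathbb E\,\frac x{y+1}+\nu . \tag{5}
$$

We split this expectation using the identity

$$
\frac x{y+1}=U+W\Big(\frac{cz}{y+1}-x\Big),\qquad U=\frac{p\,(n'-q)}{(q+1)(n'-p+1)},\qquad W=\frac{p-q-1}{(q+1)(n'-p+1)} . \tag{6}
$$

To check it, put $g=y+1$ and multiply by $(q+1)(n'-p+1)=(g+c)(g+z)$. It becomes

$$
\frac xg(g+c)(g+z)=(x+c)(x+z)+(x-g)\Big(\frac{cz}g-x\Big),
$$

and both sides equal $x(g+c+z+cz/g)$.

*The second term of (6).* Apply Lemma 2 with $f(\tau)=W/y$, taking $f=0$ when $y=0$. Since $W$ depends only on $p$ and $q$, we have $f(\tau^+)=W/(y+1)$. Since $y>0$ w.o.p., we obtain

$$
\mathbb E\Big[W\Big(\frac{cz}{y+1}-x\Big)\Big]=\mathbb E[f(\tau)Z]+\nu .
$$

By Lemma 3 and (4), w.o.p.

$$
f(\tau)=\frac{s_a-s_b+O(\varepsilon\alpha s)}{n\lambda^2}\qquad\text{and}\qquad Z=O(\beta^2\lambda^2).
$$

So Lemma 4(a) gives

$$
\mathbb E\Big[W\Big(\frac{cz}{y+1}-x\Big)\Big]=\frac{(s_a-s_b)\theta}n+O(\eta). \tag{7}
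$$

*The first term of (6).* Let

$$
\rho=\frac{B(\mathbf s')}{B(\mathbf s)}=\frac{s_a(n-\delta-s_b)}{(s_b+1)(n-\delta-s_a+1)}=1+O(\alpha).
$$

If $\delta=0$, then $U=\rho$ exactly. If $\delta=1$, write $I=X_{ab}$ and $J=X_{ba}$. Then

$$
\begin{aligned}
\frac U\rho&=\Big(1-\frac I{s_a}\Big)\Big(1-\frac{1-I}{n-s_a}\Big)^{-1}\Big(1-\frac J{s_b+1}\Big)^{-1}\Big(1-\frac{1-J}{n-1-s_b}\Big)\\
&=1-\frac{nI-s_a}{s_a(n-s_a)}+\frac{nJ-s_b}{s_b(n-s_b)}+O\Big(\frac{I+J}{s^2}+\frac1{n^2}\Big).
\end{aligned}
$$

The denominators $s_a(n-s_a)$ and $s_b(n-s_b)$ are $(1+O(\alpha))n\lambda$. By Lemma 4(b), their numerators have means $t_b-t+O(\varepsilon\beta s)$ and $t_a-t+O(\varepsilon\beta s)$. By the same lemma, the last term has mean $O(1/(ns))=O(\varepsilon\beta/n)$. The total error in $\mathbb E[U/\rho]$ is thus $O(\varepsilon\beta/n)$. Since $s=t$, we have $\alpha\beta s\ge1$, so $\varepsilon\beta/n\le\eta$. Hence in both cases

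$$
\mathbb EU=\rho\Big(1+\delta\,\frac{t_a-t_b}{n\lambda}+O(\eta)\Big). \tag{8}
$$

*Combining the terms.* The corrections $(s_a-s_b)\theta/n$ and $\delta(t_a-t_b)/(n\lambda)$ are both $O(\eta/\varepsilon)$. Also $\eta/\varepsilon\le\varepsilon$ and $\rho=1+O(\varepsilon)$. Therefore (5)–(8) give

$$
\log\frac{N(\mathbf s')}{\rho\,N(\mathbf s)}=\frac{(s_a-s_b)\theta}n+\delta\,\frac{t_a-t_b}{n\lambda}+O(\eta).
$$

On the other hand, by (2),

$$
h(\mathbf s')-h(\mathbf s)=\frac{(s_a-s_b-1)\theta}n+\delta\,\frac{t_a-t_b}{n\lambda}.
$$

Since $\theta/n=O(\beta^2/n)=O(\eta)$, the proposition follows. ∎

## 5. Proof of Theorem B

Fix an admissible $\mathbf t$, and let $\mathcal D$ be the set of admissible $\mathbf s$. Consider two laws for the vector of row sums:

$$
P(\mathbf s)=N(\mathbf s)\Big/\prod_v\binom{\ell-\delta}{t_v},\qquad Q(\mathbf s)=\prod_a\binom{n-\delta}{s_a}\Big/\binom Mm .
$$

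The law $P$ arises when the columns are chosen independently and uniformly with sums $t_v$. The law $Q$ arises from a uniform matrix with $m$ ones. Since $P/Q=N/B$, we must show that $\log(P/Q)=h+O(\xi)$ on $\mathcal D$.

**Moments.** Under $P$, the row sum $s_a$ is a sum of $n-\delta$ independent Bernoulli variables with means $t_v/(\ell-\delta)=(1+O(\beta))\mu$. Its mean is $(m-\delta t_a)/(\ell-\delta)$. Under $Q$, it is hypergeometric with mean $s$ and variance $\lambda(M-n+\delta)/(M-1)$. So under either law,

$$
\mathbb Es_a=s+O(1),\qquad \mathbb E(s_a-s)^2=(1+O(\varepsilon))\lambda .
$$

By (2), under either law,

$$
\mathbb Eh=O(\varepsilon\beta^2t+\beta)=O(\xi). \tag{9}
$$

**Tails.** Let $Y$ be hypergeometric or a sum of independent Bernoulli variables, and let $0<\gamma\le1$. The Chernoff bound [10, Corollary 2.3 and Theorems 2.8 and 2.10] states that

$$
\Pr(|Y-\mathbb EY|\ge\gamma\,\mathbb EY)\le2e^{-\gamma^2\mathbb EY/3}.
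$$

Taking $\gamma=\alpha/2$, and using (1) and a union bound, we get $P(\mathcal D)=1-\nu$ and $Q(\mathcal D)=1-\nu$.

**Multiplying the ratios.** Any two members of $\mathcal D$ are joined within $\mathcal D$ by at most $\alpha m$ unit moves: repeatedly move a unit from a coordinate above its target to one below its target. Since $P(\mathcal D)>0$, some member has $N>0$. By Proposition 5, every member does. As $\alpha m\eta=\xi$, the proposition also gives a number $\kappa$, independent of $\mathbf s$, such that

$$
\log\frac{P(\mathbf s)}{Q(\mathbf s)}=h(\mathbf s)+\kappa+O(\xi)\qquad(\mathbf s\in\mathcal D). \tag{10}
$$

**The constant.** Let $P'$ and $Q'$ be $P$ and $Q$ conditioned on $\mathcal D$. The discarded mass is negligible, so (9) and (10) also hold for $P'$ and $Q'$. Jensen's inequality gives

$$
\mathbb E_{Q'}\log\frac{P'}{Q'}\ \le\ 0\ \le\ \mathbb E_{P'}\log\frac{P'}{Q'} .
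$$

By (9) and (10), both expectations equal $\kappa+O(\xi)$. Hence $\kappa=O(\xi)$. With (10), this proves Theorem B, and therefore Theorem A. ∎
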